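# A short proof of the Delaigle–Hall expansion for functional partial least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Delaigle and Hall (2012) is a stochastic expansion of the functional partial least squares (PLS) estimator, uniform in the number of components. Its remainder has order $n^{-1}\lambda^{-3}$, where $\lambda$ is the least eigenvalue of a Hankel matrix. We prove it by replacing $n^{-1/2}$ with a complex variable $z$. The estimator is then holomorphic and of size $\lambda^{-1}$ on a disc of radius of order $\lambda$, so the theorem is Cauchy's estimate. A second short argument enlarges the radius to order $\lambda^{1/2}$, which improves the theorem. We also show that a tightness property used in the original proof must be counted among the hypotheses.

## 1. The theorem

### Setting

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)$, where $X$ is a random element of $L^2(\mathcal I)$ with $E\|X\|^2<\infty$, and
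$$Y=g(X)+\varepsilon,\qquad g(x)=a+\langle b,x\rangle,\qquad E(\varepsilon\mid X)=0,\qquad E\varepsilon^2<\infty .$$
Here $b\in L^2(\mathcal I)$ and $\langle f,h\rangle=\int_{\mathcal I}fh$. We write $\|\cdot\|$ for the $L^2$, Euclidean and operator norms, and $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm.

Let $\mu=EX$, and let $K$ be the covariance operator of $X$, with eigenvalues $\theta_1\ge\theta_2\ge\cdots$. Put $r=\operatorname{cov}(X,Y)=Kb$. Population PLS with $p$ components is defined by
$$
\begin{gathered}
v_j=K^{j-1}r,\qquad H=\big(\langle v_{j+1},v_k\rangle\big)_{j,k=1}^p,\qquad \alpha=\big(\langle v_1,v_k\rangle\big)_{k=1}^p,\\
\gamma=H^{-1}\alpha,\qquad b_p=\sum_{j=1}^p\gamma_jv_j,
\end{gathered}\tag{1}
$$
and $g_p(x)=EY+\langle x-\mu,b_p\rangle$. The matrix $H$ is symmetric and positive semidefinite. Its least eigenvalue is $\lambda=\lambda(p)$, and we consider only those $p$ for which $\lambda>0$.

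The estimators $\hat v_j,\hat H,\hat\gamma,\hat b_p,\hat g_p$ are given by the same formulas, with $\mu,EY,K,r$ replaced by the sample means $\bar X,\bar Y$ and the sample covariances $\hat K,\hat r$ (with divisor $n$). We have the identities
$$
\hat K=K+n^{-1/2}\xi+n^{-1}\eta,\qquad \hat r=r+n^{-1/2}\xi_0+n^{-1}\eta_0,\qquad \bar X=\mu+n^{-1/2}\nu,\tag{2}
$$
where the last one defines $\nu$, and
$$
\begin{aligned}
\xi&=n^{-1/2}\sum_i\{(X_i-\mu)\otimes(X_i-\mu)-K\},&\eta&=-\nu\otimes\nu,\\
\xi_0&=n^{-1/2}\sum_i\{(X_i-\mu)(Y_i-EY)-r\},&\eta_0&=-n^{1/2}(\bar Y-EY)\,\nu .
\end{aligned}
$$

As in [4], define, for $j\ge1$ in the first formula and $j\ge0$, $k\ge1$ in the second,
$$
\xi_j=K^{j-1}\xi_0+\sum_{l=0}^{j-2}K^l\xi K^{j-l-1}b,\qquad
\Delta_{1jk}=\langle\xi_{j+1},v_k\rangle+\langle v_{j+1},\xi_k\rangle .\tag{3}
$$
Put $\Delta_1=(\Delta_{1jk})_{j,k=1}^p$ and $\delta=(\Delta_{10k})_{k=1}^p$. The theorem bounds the remainders $R_p$ and $S_p(x)$ defined by
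$$
\hat\gamma=\gamma+n^{-1/2}H^{-1}(\delta-\Delta_1\gamma)+R_p,\tag{4}
$$
$$
\begin{aligned}
\hat g_p(x)-g_p(x)=\bar Y-EY+n^{-1/2}\sum_{j=1}^p\Big[&\{H^{-1}(\delta-\Delta_1\gamma)\}_j\langle x-\mu,v_j\rangle\\
&+\gamma_j\{\langle x-\mu,\xi_j\rangle-\langle\nu,v_j\rangle\}\Big]+S_p(x).
\end{aligned}\tag{5}
$$

**Theorem A** (Delaigle and Hall [4, Theorem 5.3]). *Suppose that $E\|X\|^4<\infty$, that every $\theta_j>0$, that $\theta_1<\|K\|_{\rm HS}<1$, and that $\|\xi_0\|=O_P(1)$. Then, for each $C>0$,*
$$\|R_p\|=O_P(n^{-1}\lambda^{-3}),\qquad S_p(x)=O_P(n^{-1}\lambda^{-1}\|\gamma\|+n^{-1}\lambda^{-3}),$$
*uniformly in $\|x\|\le C$ and in $p\le Cn^{1/2}$ with $n^{1/2}\lambda\to\infty$.*

We take uniformity in the strong sense. For any sequence $\omega_n\to\infty$, the supremum of each remainder divided by its rate is $O_P(1)$, the supremum being over $\|x\|\le C$ and all $p\le Cn^{1/2}$ with $n^{1/2}\lambda(p)\ge\omega_n$.

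The property $\|\xi_0\|=O_P(1)$ is asserted after equation (5.1) of [4] and used in the proof there, but it is not listed as a hypothesis. It holds if $E(\varepsilon^2\|X\|^2)<\infty$, for example if $E(\varepsilon^2\mid X)$ is bounded or $E\varepsilon^4<\infty$. We list it because the theorem is false without it (Section 4).

### Previous work

The proof in [4, §§7.3–7.5] has three stages and about twenty numbered displays. It first expands each $\hat v_j$ by induction, with a recursive bound on the remainder. It then expands each entry of $\hat H$. Finally it expands $\hat H^{-1}$, $\hat\gamma$ and $\hat g_p$, bounding the cross terms one at a time. Zhou [11] extends the method to functional responses. Namdari, Krafty and Manatunga [9] follow the same analysis for point processes. I know of no simpler proof of Theorem A.

Other work on PLS answers different questions. Phatak, Reilly and Penlidis [10] linearize the estimator in fixed dimension. Finocchio and Krivobokova [6] bound its perturbation in terms of a Krylov condition number. Castelli, Gannaz and Marteau [2] bound its prediction error for a fixed design and Gaussian noise. Babii, Carrasco and Tsafack [1] obtain nearly minimax rates, under source conditions, for a variant of functional PLS that minimizes a different criterion. These results do not give (4) and (5) uniformly in $p$.

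### What is new

Section 2 proves Theorem A with no induction, no entrywise expansions and no cross terms. Its only tool is Cauchy's estimate, and it uses no result of [4]. The argument gives a nonasymptotic inequality with explicit constants, and needs only $\theta_1<1$ of the spectrum.

Section 3, which is not needed for Theorem A, gives the following improvements.

| | Delaigle and Hall | Section 3 |
|---|---|---|
| Range of the expansions | $n\lambda^2\to\infty$ | $n\lambda\to\infty$ |
| Remainder $R_p$ | $n^{-1}\lambda^{-3}$ | $n^{-1}\lambda^{-3/2}$ |
| Remainder $S_p(x)$ | $n^{-1}\lambda^{-1}\Vert\gamma\Vert+n^{-1}\lambda^{-3}$ | $n^{-1}\lambda^{-5/4}$ |
| Condition for consistency as $p\to\infty$ | $n^{-1/2}\lambda^{-1}\Vert\gamma\Vert+n^{-1}\lambda^{-3}\to0$ | $n\lambda\to\infty$ |

Bounding a perturbation series by Cauchy's estimate is classical; see Kato [8, Ch. II, §3]. Analytic functions of covariance operators are used for functional data by Cupidon, Gilliam, Eubank and Ruymgaart [3]. The point here is to apply the estimate to the whole PLS estimator at once.

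## 2. The proof

Let $f$ be holomorphic near the disc $|z|\le\rho$, with values in a complex Banach space, and suppose $\|f\|\le A$ on that disc. Cauchy's estimate says that the $k$th Taylor coefficient has norm at most $A\rho^{-k}$. Summing a geometric series gives, for $|z|\le\rho/2$,
$$
\|f(z)-f(0)\|\le 2A\,\frac{|z|}{\rho},\qquad \|f(z)-f(0)-zf'(0)\|\le 2A\,\frac{|z|^2}{\rho^2}.\tag{6}
$$

Assume from now on that $\theta_1<1$, and put
$$B=\frac{2(1+\|b\|)}{1-\theta_1},\qquad M=1+\|\xi\|+\|\eta\|+\|\xi_0\|+\|\eta_0\|+\|\nu\| .$$
Neither depends on $p$ or $x$.

**Theorem 1.** *For every sample and every $p$ with $n^{1/2}\lambda\ge8B^3M$, the matrix $\hat H$ is invertible, and for every $x$,*
$$\|R_p\|\le\frac{64B^8M^2}{n\lambda^3},\qquad |S_p(x)|\le\frac{64B^9M^2}{n\lambda^3}\,(1+\|x-\mu\|).$$

*Proof.* Allow functions to be complex valued, keeping $\langle f,h\rangle=\int fh$ bilinear. For $z\in\mathbb C$ put
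$$K(z)=K+z\xi+z^2\eta,\qquad r(z)=r+z\xi_0+z^2\eta_0 .$$
Define $v_j(z),H(z),\alpha(z),\gamma(z),b_p(z)$ from these by (1), and let $G(z)=\langle x-\mu-z\nu,\,b_p(z)\rangle$. The functions $v_j(z),H(z),\alpha(z)$ are polynomials. At $z=0$ we recover the population quantities. By (2), at $z=n^{-1/2}$ we recover the estimators.

*Bounds on a disc.* Let $|z|\le\rho_0:=1/(BM)$. Then $K(z)-K$, $r(z)-r$ and $z\nu$ have norm at most $M|z|\le(1-\theta_1)/2$. Hence
$$
\sum_{j\ge1}\|v_j(z)\|\le(1+\|b\|)\sum_{j\ge1}\Big(\frac{1+\theta_1}2\Big)^{j-1}=B.\tag{7}
$$
Summing the absolute values of the entries gives $\|H(z)\|\le B^2$ and $\|\alpha(z)\|\le B^2$. In particular $\lambda\le B^2$.

Now let $|z|\le\rho:=\lambda/(4B^3M)$, and note that $\rho\le\rho_0/4$. The first inequality in (6) gives $\|H(z)-H\|\le2B^3M|z|\le\lambda/2$. So $H(z)$ is invertible, with $\|H(z)^{-1}\|\le2/\lambda$. Thus $\gamma(z)$ and $G(z)$ are holomorphic near this disc, and on it
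$$
\|\gamma(z)\|\le\frac{2B^2}\lambda,\qquad |G(z)|\le\frac{2B^3}\lambda\,(1+\|x-\mu\|).\tag{8}
$$

*Derivatives at zero.* By the product rule and (3),
$$v_j'(0)=\xi_j,\qquad H'(0)=\Delta_1,\qquad\alpha'(0)=\delta .$$
Differentiating $H(z)\gamma(z)=\alpha(z)$ gives $\gamma'(0)=H^{-1}(\delta-\Delta_1\gamma)$. By the product rule again, $G'(0)$ is the sum over $j$ in (5). So at $z=n^{-1/2}$,
$$R_p=\gamma(z)-\gamma(0)-z\gamma'(0),\qquad S_p(x)=G(z)-G(0)-zG'(0).$$
The hypothesis says that $n^{-1/2}\le\rho/2$. The second inequality in (6), with the bounds (8), now gives the theorem. ∎

*Proof of Theorem A.* By independence,
$$E\|\nu\|^2=E\|X-\mu\|^2,\qquad E\|\xi\|_{\rm HS}^2\le E\|X-\mu\|^4,\qquad nE(\bar Y-EY)^2=\operatorname{var}Y .$$
Together with $\|\xi_0\|=O_P(1)$, these give $M=O_P(1)$. So the event $8B^3M\le\omega_n$ has probability tending to one. On that event, Theorem 1 applies simultaneously to all $x$ and all $p$ with $n^{1/2}\lambda\ge\omega_n$. ∎

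**Remark.** The intermediate Theorem 5.2 of [4] follows in the same way. Fix $s\in(\theta_1,1)$. On the disc $|z|\le(s-\theta_1)/M$ we have $\|v_j(z)\|\le(1+\|b\|)s^{j-1}$. If $M=O_P(1)$, then (6) gives
$$\hat v_j=v_j+n^{-1/2}\xi_j+O_P(n^{-1}s^j),\qquad \hat H_{jk}=H_{jk}+n^{-1/2}\Delta_{1jk}+O_P(n^{-1}s^{j+k}),$$
uniformly in all $j$ and $k$. Take $s^2=\theta_1\|K\|_{\rm HS}$. Then $s^j\le\|K\|_{\rm HS}^j$, and $s^{j+k}\le\theta_1^j\|K\|_{\rm HS}^k$ for $j\le k$, which gives the bounds stated there.

## 3. A larger disc gives a sharper theorem

Let $X_0$ be a copy of $X$ independent of the sample. Let $\|\cdot\|_{\rm pred}$ denote the root mean square over $X_0$, with the whole sample held fixed. Put $t_p=\|K^{1/2}(b-b_p)\|^2$.

**Theorem 2.** *There is a constant $C_B$, depending only on $B$, with the following property. For every sample and every $p$ with $(n\lambda)^{1/2}\ge40B^2M$, the matrix $\hat H$ is invertible, and for every $x$,*
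$$\|R_p\|\le\frac{C_BM^2}{n\lambda^{3/2}},\qquad |S_p(x)|\le\frac{C_BM^2}{n\lambda^{5/4}}\,(1+\|x-\mu\|).$$
*Moreover,*
$$\|\hat g_p(X_0)-g(X_0)\|_{\rm pred}\le|\bar Y-EY|+\frac{C_BM}{(n\lambda)^{1/2}}+t_p^{1/2},\qquad t_p\le\frac{\|b\|^2}{2p}.$$

*Proof.* We measure the change in $H(z)$ relative to $H$. Write $\top$ for the transpose with respect to the bilinear forms; it preserves operator norms. For $w\in\mathbb C^p$ define
$$V(z)w=\sum_{j\le p}w_jv_j(z),\qquad Q(z)=V(z)H^{-1/2},\qquad P(z)=K^{1/2}Q(z).$$
Write $Q=Q(0)$, $P=P(0)$ and $L=B\lambda^{-1/2}\ge1$. Since $K(z)$ has a symmetric kernel,
$$H(z)=V(z)^\top K(z)V(z),\qquad \alpha(z)=V(z)^\top r(z).$$
In particular $P^\top P=I$. As $P$ is real, $\|P\|=1$.

We also have $V(0)=KU$, where $Uw=\sum_{j\le p}w_jK^{j-1}b$ and $\|U\|\le B$. Therefore
$$\|Q\|^2=\|Q^\top Q\|=\|P^\top K^{1/2}UH^{-1/2}\|\le L .$$

By (7), $\|Q(z)\|\le L$ on $|z|\le\rho_0$. Now let
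$$|z|\le\rho_1:=\frac{\rho_0}{20L}=\frac{\lambda^{1/2}}{20B^2M}.$$
Then (6) gives $\|Q(z)-Q\|\le0.1$, so $\|P(z)-P\|\le0.1$ and $\|Q(z)\|\le1.1\sqrt L$. Since $B\ge2$, both $K(z)-K$ and $r(z)-r$ have norm at most $1/(40L)$. Consider the identities
$$
\begin{aligned}
H^{-1/2}H(z)H^{-1/2}&=P(z)^\top P(z)+Q(z)^\top\{K(z)-K\}Q(z),\\
H^{-1/2}\alpha(z)&=P(z)^\top K^{1/2}b+Q(z)^\top\{r(z)-r\}.
\end{aligned}
$$
The matrix is within $0.21+1.21/40<1/2$ of $I$, and the vector has norm at most $1.1\|b\|+1.1/40\le B$. So $H(z)$ is invertible and $\|H^{1/2}\gamma(z)\|\le2B$. Since $b_p(z)=Q(z)H^{1/2}\gamma(z)$, we obtain
$$
\|\gamma(z)\|\le2B\lambda^{-1/2},\qquad\|b_p(z)\|\le3B^{3/2}\lambda^{-1/4},\qquad\|K^{1/2}b_p(z)\|\le3B.\tag{9}
$$
The hypothesis says that $n^{-1/2}\le\rho_1/2$. The bounds on $R_p$ and $S_p(x)$ follow from (6) and (9), as in Theorem 1.

For the prediction error, write
$$\hat g_p(X_0)-g(X_0)=\bar Y-EY-n^{-1/2}\langle\nu,\hat b_p\rangle+\langle X_0-\mu,\hat b_p-b\rangle .$$
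By (9) and $\lambda\le B^2$, we have $n^{-1/2}|\langle\nu,\hat b_p\rangle|\le3B^2M(n\lambda)^{-1/2}$. The last term has prediction norm
$$\|K^{1/2}(\hat b_p-b)\|\le\|K^{1/2}(\hat b_p-b_p)\|+t_p^{1/2}\le120B^3M(n\lambda)^{-1/2}+t_p^{1/2},$$
by the first inequality in (6), applied to $K^{1/2}b_p(z)$.

Finally we use the standard comparison with Landweber iteration (see [5]). The normal equations $H\gamma=\alpha$ say that $b_p$ minimizes $\|K^{1/2}(b-f)\|$ over $f$ in the span of $Kb,\dots,K^pb$. Taking $f=b-(I-K)^pb$ gives
$$t_p\le\|b\|^2\sup_{0\le t\le1}t(1-t)^{2p}\le\frac{\|b\|^2}{2p}.\qquad∎$$

Under the hypotheses of Theorem A, the prediction error is therefore $O_P\{(n\lambda)^{-1/2}\}+t_p^{1/2}$ whenever $n\lambda\to\infty$. This sharpens the rate in [4, (5.11)], and it gives consistency if also $p\to\infty$. Since $\lambda\le H_{pp}\le\|b\|^2\theta_1^{2p+1}$, these results, like those of [4], concern $p=O(\log n)$.

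## 4. The tightness of $\xi_0$ cannot be omitted

**Proposition 3.** *There is a model satisfying every hypothesis of Theorem A except $\|\xi_0\|=O_P(1)$, in which $\lambda(1)=1/8$ and $nR_1\to\infty$ in probability.*

*Proof.* Let $(\phi_j)$ be an orthonormal basis of $L^2(\mathcal I)$. Let $\sigma,Z_1,Z_2,\dots$ be independent and symmetric, with unit variance. Take all of them to be random signs except $Z_2$, for which $\Pr(|Z_2|>t)=ct^{-5}$ for large $t$, with $c>0$. Put
$$X=\sum_j2^{-j/2}Z_j\phi_j,\qquad\varepsilon=\sigma Z_2^2,\qquad a=0,\qquad b=\phi_1 .$$
Then $E\|X\|^4$ and $E\varepsilon^2$ are finite, and $E(\varepsilon\mid X)=0$. Also $\theta_j=2^{-j}$, $\|K\|_{\rm HS}=3^{-1/2}$, $r=\phi_1/2$ and $\lambda(1)=1/8$.

The random function $XY-\frac12\sigma Z_2^3\phi_2$ has finite second moment. Hence
$$\hat K=K+O_P(n^{-1/2}),\qquad\hat r=r+T_n\phi_2+O_P(n^{-1/2}),$$
where $T_n$ is the sample mean of $\frac12\sigma Z_2^3$. This variable is symmetric, with tail proportional to $t^{-5/3}$. By the classical stable limit theorem [7], $n^{2/5}T_n$ converges in law to a nondegenerate symmetric stable variable, which has no atom at zero.

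For $p=1$ we have $\hat\gamma=F(\hat K,\hat r)$, where $F(A,u)=\langle u,u\rangle/\langle u,Au\rangle$. This function is smooth near $(K,r)$, and
$$F(K,r+t\phi_2)=\frac{2+8t^2}{1+2t^2}=2+4t^2+O(t^4).$$
Expand $F$ to second order at $(K,r)$. Since $\eta$ and $\eta_0$ are $O_P(1)$, the linear term is $n^{-1/2}\gamma'(0)+O_P(n^{-1})$ by (2). The quadratic term is $4T_n^2+O_P(n^{-9/10})$, and the Taylor remainder is $O_P(n^{-6/5})$. Thus $R_1=4T_n^2+O_P(n^{-9/10})$, and $n^{4/5}R_1$ converges in law to an almost surely positive variable. ∎

Theorems 1 and 2 hold for each sample, so they remain valid in this example. The heavy tails enter them only through $M$.
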